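\documentclass[reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\hs}{\hat s}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\begin{document}

\title{Four-parton data preprocessing and the limit\\ of what a tagger can learn about QCD color structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Machine learning can identify the color flow of a hard process from its soft radiation, and preprocessing makes this task easier. We determine analytically what the preprocessing should be for resolved jets, and we bound what any such analysis can achieve.
First, we replace the Riemann sphere of Hammad and Park by a Lorentz frame fixed by the two jets and the two beams. This gives a polar angle that determines the one-gluon octet-to-singlet likelihood ratio at all opening angles and for any $N_c$. For jets at equal rapidity, its southern hemisphere collects at least twice the singlet excess of theirs.
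Second, we prove that color-flow information saturates. To all orders in the large-$N_c$ soft-gluon cascade, the error rates of every tagger obey an explicit bound, which is independent of the energy threshold and survives removal of the collinear cutoff. For representative $Zh$ kinematics the floor is about $4\%$, even if every gluon is measured. Independent emissions would instead allow perfect tagging.
\end{abstract}
\maketitle

\noindent{\bf Introduction.}
A well-trained machine learning (ML) classifier approximates the likelihood ratio of its inputs. Preprocessing can make this ratio easier to learn, but it cannot add information. Every classification problem therefore raises two questions: which representation exposes the information, and how much information is there?

In collider physics the second question has recently been studied with generative models\,\cite{Geuskens,Koller}, and the answer can depend on the model\,\cite{Pang}. Analytic likelihood ratios avoid this problem. They are available for quark versus gluon jets\,\cite{LM}, in particular when emissions are independent\,\cite{BT}. For color flow, which shapes the radiation between jets\,\cite{pull}, the optimal observable is known for a boosted pair with one soft gluon (the color ring\,\cite{ring}) and through next-to-leading order\,\cite{NLO}. Boosted ML taggers combine such observables with the Lund plane\,\cite{Cavallini}.

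Hammad and Park\,\cite{HP} turned to the resolved region, which contains ten times as many signal events. They projected the $(\eta,\phi)$ plane onto a sphere, so that a singlet tends to populate the south and an octet the north, and found better network performance in simulation. As we show below, their polar angle is a function of the color ring. It thus inherits a small-angle approximation that fails for resolved jets.

In this letter, we address both questions in the resolved region. We first give a preprocessing without the small-angle approximation. We then prove our main result, Eq.~\eqref{eq:main}, a limit on every preprocessing and every network, with any number of correlated soft gluons. To our knowledge, no such all-orders limit on color-flow tagging has been derived before. All results are analytic.

\medskip
\noindent{\bf Four-parton preprocessing.}
Let $p_1,p_2$ be the momenta of the massless $b$ and $\bar b$, and $p_3,p_4$ those of the incoming $q\bar q$ pair. For directions $n_i,n_j$ put $s_{ij}=(1-n_i\cdot n_j)/2$, and let $d\mu=d\Omega/4\pi$. We measure softness by the depth
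$t=(N_c/\pi)\int_\omega^Q\alpha_s\,d\omega'/\omega'$.
At large $N_c$, a dipole $(ij)$ emits a gluon in direction $n$ with probability $w_{ij}\,d\mu\,dt$, where
\begin{equation}
w_{ij}(n)=\frac{s_{ij}}{2\,s_{in}s_{jn}} .
\end{equation}
The measure $w_{ij}\,d\mu$ is Lorentz invariant. Equivalently, it is M\"obius invariant after stereographic projection\,\cite{Hatta,AHM}. The three pairings of the partons radiate as
\begin{gather}
W_x=w_{12}+w_{34},\qquad W_y=w_{13}+w_{24},\nonumber\\
W_z=w_{14}+w_{23}.
\end{gather}
The singlet has flow $x$. The octet has flow $y$ or $z$, which connect the jets to the beams. We compare the hypotheses at fixed hard kinematics and neglect radiation from the resonance line itself. For an octet this is valid for gluons softer than its width, or for a nonresonant pair.

The preprocessing is a boost to the rest frame of
\begin{equation}
K=\sum_{i=1}^4 c_i\,p_i,\qquad
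c_i=\prod_{\substack{j<k\\ j,k\neq i}}(p_j\cdot p_k)^{1/2}.
\label{eq:frame}
\end{equation}
A rotation then brings the hard directions to
\begin{align}
n_1&=(a,b,c), & n_2&=(a,-b,-c),\nonumber\\
n_3&=(-a,b,-c), & n_4&=(-a,-b,c).
\label{eq:dirs}
\end{align}
This normal form of four null directions is classical\,\cite{PR}. The transformation is invertible, so it loses no information. The only geometry left is in $S_x=s_{12}=s_{34}$, $S_y=s_{13}=s_{24}$ and $S_z=s_{14}=s_{23}$. These satisfy $S_x+S_y+S_z=2$ and
\begin{equation}
S_x:S_y:S_z=\sqrt{p_{12}p_{34}}:\sqrt{p_{13}p_{24}}:\sqrt{p_{14}p_{23}},
\label{eq:S}
\end{equation}
with $p_{ij}=p_i\cdot p_j$.

In this frame all three patterns are diagonal. For $n=(x,y,z)$ define $r_x=(1-x^2)/S_x$, and likewise $r_y$ and $r_z$. Appendix~\ref{app:frame} shows that
\begin{equation}
W_x=\kappa\,(r_y+r_z),\qquad \kappa=\frac{S_xS_yS_z}{4\prod_i s_{in}},
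\label{eq:diag}
\end{equation}
and cyclically for $W_y$ and $W_z$. We label each pixel by the polar angle
\begin{equation}
\cos\Theta=\frac{2r_x-r_y-r_z}{2r_x+r_y+r_z}.
\label{eq:Theta}
\end{equation}

For any $N_c$, the one-gluon intensity is $-(2/N_c)\sum_{i<j}\T_i\cdot\T_j\,w_{ij}$, with $\T_i$ the color charges\,\cite{EMW}. In the singlet, $\T_1\cdot\T_2=-C_F$. In the octet, $\T_1\cdot\T_2=1/(2N_c)$ and $\T_1\cdot(\T_3+\T_4)=-N_c/2$. Averaging over $b\leftrightarrow\bar b$, we obtain
\begin{equation}
\rho_1=\Big(1-\frac1{N_c^2}\Big)W_x,\quad
\rho_8=\frac{W_y+W_z}{2}-\frac{W_x}{N_c^2}.
\end{equation}
Equation~\eqref{eq:diag} then gives
\begin{equation}
\frac{\rho_8}{\rho_1}=1+\frac{N_c^2}{N_c^2-1}\,\frac{\cos\Theta}{1-\cos\Theta}.
\label{eq:LR}
\end{equation}
The hard kinematics has dropped out. By the Neyman--Pearson lemma, $\Theta$ is the optimal one-gluon observable at every opening angle. The singlet radiates more than the octet precisely where $\cos\Theta<0$.

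To compare with earlier work, write $\cos\Theta=1-1/\mathcal O$, where $\mathcal O=(W_y+W_z)/2W_x$. When the two jets and the gluon are close together, $\mathcal O\to(s_{1n}+s_{2n})/s_{12}$, which is the color ring\,\cite{ring}. Let $r$ be the distance of the gluon from the midpoint of the jets and $r_R=\Delta R/2$. Then $\mathcal O\to(r^2+r_R^2)/2r_R^2$, and
\begin{equation}
\cos\Theta\to\frac{r^2-r_R^2}{r^2+r_R^2}.
\end{equation}
This is the polar angle of Ref.~\cite{HP}.

\medskip
\noindent{\bf Saturation of color information.}
Suppose first that gluons were emitted independently. Flows $x$ and $z$ would then be Poisson processes. The Bhattacharyya bound gives a tagger whose two error rates sum to at most
\begin{equation}
\exp\Big[-\frac t2\int d\mu\,\big(\sqrt{W_x}-\sqrt{W_z}\big)^2\Big].
\label{eq:poisson}
\end{equation}
Lowering the energy threshold would eventually give perfect tagging. We show that this fails once the gluons themselves radiate.

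We use the energy-ordered dipole cascade\,\cite{Mueller,DS,BMS}, which resums all powers of $t$ at large $N_c$, including non-global logarithms. We regulate collinear emission by $\hs_{ij}=\delta+(1-\delta)s_{ij}$. Each dipole $(ij)$ independently splits into $(in)$ and $(nj)$ at the rate
\begin{equation}
\frac{\hs_{ij}}{2\,\hs_{in}\hs_{jn}}\,d\mu(n)\,dt .
\label{eq:rate}
\end{equation}
The \emph{record} of an event lists the direction and depth of every gluon up to depth $t$. A \emph{history} also lists the dipole that emitted each gluon. A \emph{tagger} is any rule, possibly randomized, that acts on the record and may know the hard momenta. This includes all preprocessings and networks, and any smearing or pileup that does not depend on color. Define
\begin{equation}
L=\frac{\ln(1/\delta)}{1-\delta},\qquad \epsilon=\delta\,(L+6),
\end{equation}
so that $\epsilon\to0$ as $\delta\to0$.

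\smallskip
\noindent{\it Theorem. Let $F$ and $F'$ be two color flows of the same hard partons, each with $m$ dipoles, and put $\lambda_F=\prod_{(ij)\in F}(1+1/s_{ij})^{1/2}$. Let $\delta\le10^{-2}$ and $t\le\infty$. If a tagger errs with probability $\alpha$ on $F$ and $\beta$ on $F'$, then}
\begin{equation}
\lambda_F\sqrt\alpha+\lambda_{F'}\sqrt\beta\ \ge\ (1-\epsilon)^{m/2}.
\label{eq:general}
\end{equation}
{\it Moreover, the two distributions of the record have the same null sets. Hence no tagger has positive efficiency at zero mistag rate, even at $t=\infty$.}
\smallskip

The proof cuts each dipole into two independent halves. A \emph{half-cascade} is generated by a marker that starts at one hard direction. The marker jumps from its position $n_i$ to $n$ at the rate $d\mu(n)\,dt/(2\hs_{in})$. Each jump records a gluon at $n$ and leaves behind a dipole $(in)$, which evolves by Eq.~\eqref{eq:rate}. A half-cascade makes no reference to a color partner.

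\smallskip
\noindent{\it Lemma. Two independent half-cascades started at $n_i$ and $n_j$ can be assembled, with the same combined record, into a history of the dipole $(ij)$. The distribution of this history has a density $M_t$ with respect to the true distribution $P$. For $\delta\le10^{-2}$ and all $t\le\infty$, $M_t>0$ almost surely, and}
\begin{equation}
\E_P\,M_t^2\le\frac{1+1/s_{ij}}{1-\epsilon}.
\label{eq:lemma}
\end{equation}

The lemma is proved in Appendix~\ref{app:cut}. To deduce the theorem, start an independent half-cascade at each of the $2m$ dipole ends, with two at each hard gluon. Let $\nu$ be the distribution of their combined record. It is the same for $F$ and $F'$.

Pair the half-cascades according to $F$. Then $\nu$ is obtained by reweighting the histories of $F$ with a product $Z_F$ of $m$ independent densities, and $\E_FZ_F^2\le\lambda_F^2/(1-\epsilon)^m$. Pairing them according to $F'$ gives the same statement for $F'$. Let $f\in[0,1]$ be the probability that the tagger answers $F'$ on a given record. By the Cauchy--Schwarz inequality,
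\begin{align}
1&=\E_\nu f+\E_\nu(1-f)\nonumber\\
&=\E_F[Z_Ff]+\E_{F'}[Z_{F'}(1-f)]\nonumber\\
&\le\sqrt{\alpha\,\E_FZ_F^2}+\sqrt{\beta\,\E_{F'}Z_{F'}^2}.
\end{align}
This is Eq.~\eqref{eq:general}. Since $Z_F$ and $Z_{F'}$ are positive, both distributions of the record have the same null sets as $\nu$. \hfill$\square$

\smallskip
The theorem holds in any frame, with the cutoff imposed in that frame. The frame \eqref{eq:frame} minimizes $\lambda_F$ for all three flows at once (Appendix~\ref{app:frame}). There, for singlet versus octet,
\begin{equation}
\boxed{\Big(1+\frac1{S_x}\Big)\sqrt\alpha+\Big(1+\frac1{S_z}\Big)\sqrt\beta\ \ge\ 1-\epsilon}
\label{eq:main}
\end{equation}
at every depth. Consider a collinear-safe tagger, whose error rates have a limit as $\delta\to0$ that does not depend on how the cutoff is imposed. It obeys Eq.~\eqref{eq:main} with $\epsilon=0$.

If the octet is an equal mixture of flows $y$ and $z$, we average the two inequalities and apply Cauchy--Schwarz. This replaces $1+1/S_z$ by the root mean square of $1+1/S_y$ and $1+1/S_z$.

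The lemma also explains why Eq.~\eqref{eq:poisson} is misleading. Cutting a color connection alters only one line of descent in the cascade. Secondary gluons create other lines so quickly that the altered one remains hidden among them.

\medskip
\noindent{\bf LHC example.}
Consider $Zh\to\ell^+\ell^-b\bar b$ with the two jets at equal rapidity. We place them at $\eta=0$, $\phi=\pm\Delta/2$ and put $k=\sin(\Delta/2)$. Equation~\eqref{eq:S} gives
\begin{equation}
S_x=\frac{2k}{1+k},\qquad S_y=S_z=\frac1{1+k}.
\end{equation}
The condition $\cos\Theta<0$ becomes $x^2>a^2=(1-k)/(1+k)$, which describes two caps. The frame \eqref{eq:frame} is reached by a boost along the bisector of the jets, so $x$ is an increasing function of $\cos\phi/\cosh\eta$. The jets lie at $x=a$ and the beams at $x=-a$. In detector coordinates the caps are therefore
\begin{equation}
\cos\phi>\cos(\Delta/2)\cosh\eta
\quad\text{and}\quad |\phi|>\pi/2 .
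\end{equation}
The first is the familiar region between the jets. The second is the entire opposite half of the detector, which Ref.~\cite{HP} maps to the octet hemisphere. Appendix~\ref{app:frame} shows that each cap holds the same singlet excess,
\begin{equation}
\int_{\rm cap}d\mu\,(\rho_1-\rho_8)=\ln2,
\label{eq:ln2}
\end{equation}
for every $\Delta$ and $N_c$.

Our southern hemisphere thus collects $2\ln2$, before acceptance cuts. That of Ref.~\cite{HP} is the disc $\eta^2+\phi^2<\Delta^2/4$. It misses the second cap, so it collects at most $\ln 2$. At first order in $t$, the new preprocessing at least doubles this signal.

For the all-orders limit, Eq.~\eqref{eq:main} with $\epsilon\to0$ gives
\begin{equation}
\max(\alpha,\beta)\ \ge\ \Big(\frac72+k+\frac1{2k}\Big)^{-2}.
\end{equation}
If the jets share the transverse momentum $p_T$ of the pair equally, then $k=m_h/\sqrt{m_h^2+p_T^2}$. Table~\ref{tab:floor} covers the range between the resolved and boosted selections of Ref.~\cite{HP}.

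\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$p_T$ (GeV) & $S_x$ & $S_y=S_z$ & $\max(\alpha,\beta)$ & $1/\beta$ at $\alpha=5\%$\\ \hline
75  & 0.923 & 0.538 & $\ge4.0\%$ & $\le29$\\ \hline
150 & 0.781 & 0.610 & $\ge4.1\%$ & $\le30$\\ \hline
250 & 0.618 & 0.691 & $\ge3.8\%$ & $\le35$\\ \hline
\end{tabular}
\caption{Limits on the per-event error rate and octet rejection of any tagger in the dipole cascade, for $m_h=125$ GeV and $\delta\to0$. They hold at every energy threshold.}
\label{tab:floor}
\end{table}

\noindent{\bf Conclusion.}
The two jets and the two beams define a frame in which the one-gluon likelihood ratio separates exactly from the hard kinematics. The same frame gives an all-orders limit on color tagging. Soft gluons never determine a color flow with certainty, however many are measured. The theorem also covers events with extra jets or hard gluons, provided that both hypotheses have the same partons.

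We do not claim that the constants in Eq.~\eqref{eq:main} are sharp, and at depths accessible at the LHC the best error rate may lie well above the floor. The theorem concerns the leading-logarithmic cascade at large $N_c$, without recoil or hadronization. Appendix~\ref{app:finite} shows that a separate floor, due to interference, appears at finite $N_c$. We have run no simulation, so the effect of Eq.~\eqref{eq:Theta} on the detector-level significances of Ref.~\cite{HP} remains to be measured.

\appendix
\section{The four-parton frame}\label{app:frame}

\emph{Normal form.} Put $q_i=c_ip_i$ and $G=\prod_{j<k}p_{jk}^{1/2}$. Then $q_1\cdot q_2=q_3\cdot q_4=G\sqrt{p_{12}p_{34}}$, and similarly for the other pairings. Hence $q_i\cdot K$ does not depend on $i$. In the rest frame of $K$ the $q_i$ have equal energies. This gives Eq.~\eqref{eq:S} and $\sum_in_i=0$.

Since $n_2\cdot n_3=n_1\cdot n_4$, we have
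\[
(n_1+n_2)\cdot(n_1+n_3)=n_1\cdot\textstyle\sum_in_i=0 .
\]
In the same way, all three vectors $n_1+n_2$, $n_1+n_3$ and $n_1+n_4$ are mutually orthogonal. We choose axes along them, completing the basis if one vanishes. This gives Eq.~\eqref{eq:dirs}, with $S_x=1-a^2$, $S_y=1-b^2$ and $S_z=1-c^2$.

\emph{Radiation patterns.} From Eq.~\eqref{eq:dirs},
\begin{align}
4s_{1n}s_{2n}&=(1-ax)^2-(by+cz)^2,\nonumber\\
4s_{3n}s_{4n}&=(1+ax)^2-(by-cz)^2 .
\label{eq:pairs}
\end{align}
Their sum is
\[
2(1+a^2x^2-b^2y^2-c^2z^2)=2S_yS_z(r_y+r_z).
\]
Inserting this in $W_x=S_x(s_{1n}s_{2n}+s_{3n}s_{4n})/(2\prod_is_{in})$ proves Eq.~\eqref{eq:diag}.

\emph{Optimality of the frame.} Boost from this frame with rapidity $Y$ along a unit vector $e$. Then $s_{ij}\to s_{ij}/(g_ig_j)$, where by convexity
\[
g_i=\cosh Y-(n_i\cdot e)\sinh Y\ge \exp(-Y\,n_i\cdot e).
\]
Thus $\prod_ig_i\ge1$, and $s_{12}s_{34}\le S_x^2$ in every frame. It follows that $\lambda_x\ge1+(s_{12}s_{34})^{-1/2}\ge1+1/S_x$. The other flows are treated alike.

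\emph{The caps.} For $S_y=S_z=(1+a^2)/2$, Eq.~\eqref{eq:diag} gives
\[
\rho_1-\rho_8=\frac{(1+a^2)(x^2-a^2)}{8\prod_is_{in}} .
\]
The two expressions in Eq.~\eqref{eq:pairs} now sum to $(1+a^2)(1+x^2)$. Their reciprocals have azimuthal averages $1/[(1\mp ax)|x\mp a|]$ about the $x$ axis. Partial fractions then give, for $x>a$,
\[
\langle\rho_1-\rho_8\rangle=\frac{4(1+a^2)\,x}{(1+x^2)(1-a^2x^2)} .
\]
Integrating with $d\mu=dx/2$, we find
\[
\Big[\ln\frac{1+x^2}{1-a^2x^2}\Big]_{x=a}^{x=1}=\ln2 .
\]
A rotation by $\pi$ about the $z$ axis exchanges the caps and preserves all three $W$'s. This proves Eq.~\eqref{eq:ln2}.

\section{Cutting a dipole}\label{app:cut}

We use the spine method for branching processes\,\cite{LPP,Lyons,HH}. The new ingredient is a spine whose two ends move independently. Since $\delta\le\hs\le1$, the total splitting rate $R$ of a dipole lies between $\delta/2$ and $1/(2\delta^2)$. The number of dipoles is therefore finite at finite $t$ and tends to infinity with $t$.

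\emph{Step 1: the density.} Regard the two markers as the ends of a distinguished dipole, the spine. A jump of marker $i$ to $n$ splits $(ij)$ into an ordinary dipole $(in)$ and a new spine $(nj)$. The two half-cascades thus form a history with one marked line of descent. Call its distribution $Q$.

Off the spine, $Q$ and $P$ have the same rates. At a splitting of the spine, the ratio of rates is
\[
\frac{1/(2\hs_{in})}{\hs_{ij}/(2\hs_{in}\hs_{jn})}=\frac{\hs_{jn}}{\hs_{ij}},
\]
and these factors telescope along the line. The variable $s_{in}$ is uniform on $[0,1]$ under $\mu$, so the total jump rate of the two markers is $\int d\mu/\hs_{in}=L$. The ratio of no-emission probabilities is therefore $\exp\int\Phi\,d\tau$, with $\Phi=R-L$. Summing over the possible marked lines gives
\begin{equation}
M_t=\sum_{d}\frac{\hs_d}{\hs_0}\,\exp\int_0^t\Phi(\hs_{d(\tau)})\,d\tau .
\label{eq:M}
\end{equation}
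Here $d$ runs over the dipoles at depth $t$, $d(\tau)$ is the ancestor of $d$ at depth $\tau$, and $\hs_0$ belongs to the initial dipole. As the density of one process with respect to another, $M_t$ is a $P$-martingale of mean one.

\emph{Step 2: the second moment.} We have $\E_PM_t^2=\E_QM_t$. Let $\hs_\tau$ be the value of $\hs$ for the spine, and put $e_\tau=\exp\int_0^\tau\Phi(\hs_u)\,du$. The spine contributes $\hs_te_t/\hs_0$ to Eq.~\eqref{eq:M}.

A dipole $(in)$ left behind at depth $\tau$ evolves according to $P$. By the mean-one property, its descendants contribute $\hs_{in}e_\tau/\hs_0$ on average, given the spine. The rate at which the two markers leave dipoles behind, weighted by $\hs_{in}$, is $2\int d\mu\,\hs_{in}/(2\hs_{in})=1$. Hence
\begin{equation}
\hs_0\,\E_PM_t^2=\E_Q\Big[\hs_te_t+\int_0^te_\tau\,d\tau\Big].
\label{eq:second}
\end{equation}

\emph{Step 3: a drift inequality.} Let $\mathcal A$ be the generator of the two markers, and write $s=s_{ij}$ and $\hs=\hs_{ij}$. The azimuthal average of $\hs_{jn}-\hs_{ij}$ about $n_i$ is $(1-2s)(\hs_{in}-\delta)$. Adding the contributions of both markers gives
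\[
\mathcal A\hs=(1-\delta L)(1-2s).
\]
We claim that, for all $s\in[0,1]$,
\begin{equation}
H\equiv1+\mathcal A\hs+(1+\hs)\,\Phi\le\epsilon .
\label{eq:drift}
\end{equation}
Combining the denominators of Eq.~\eqref{eq:rate} with a Feynman parameter gives
\[
R=\frac{\hs}{2}\int_0^1\frac{dv}{\delta+(1-\delta)^2s\,v(1-v)} .
\]
Define $\zeta\in[\delta,1]$ by $(1-\delta)^2s=(\zeta-\delta)^2/\zeta$. Then
\[
R=\frac{\hs\,\zeta\ln(\zeta/\delta)}{\zeta^2-\delta^2},\qquad
\hs=\zeta-\delta\,\frac{(\zeta-\delta)(1-\zeta)}{\zeta(1-\delta)} .
\]
In particular, $\zeta-\delta\le\hs\le\zeta$ and $s\ge\hs-\delta\ge\zeta-2\delta$.

If $\zeta\le2\delta$, the integral gives $R\le\hs/(2\delta)\le1$. For $\delta\le10^{-2}$ we have $L>4$ and $\delta L<1$. So $\Phi<-3$ and $1+\mathcal A\hs\le2$, which gives $H<0$.

If $\zeta\ge2\delta$, then
\[
(1-\delta)\hs\zeta=\zeta^2+\delta^2-\delta(1+\delta)\zeta\le\zeta^2-\delta^2 .
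\]
Thus $R\le\ln(\zeta/\delta)/(1-\delta)$, and
\[
\Phi\le\ln\zeta\le-\frac{2(1-\zeta)}{1+\zeta}.
\]
It follows that $(1+\hs)\Phi\le-2(1-\zeta)+2\delta$. We also have
\[
1+\mathcal A\hs\le2(1-s)+\delta L\le2(1-\zeta)+4\delta+\delta L .
\]
Adding the two bounds proves Eq.~\eqref{eq:drift}.

Now put $V=(1+\hs)/(1-\epsilon)$, noting that $\epsilon<0.11$. Equation~\eqref{eq:drift} says that $(\mathcal A+\Phi)V\le-1$. All rates are bounded, so Dynkin's formula gives
\[
\E_Q\Big[V(\hs_t)\,e_t+\int_0^te_\tau\,d\tau\Big]\le V(\hs_0).
\]
Since $V\ge\hs$, Eq.~\eqref{eq:second} yields $\E_PM_t^2\le(1+1/\hs_0)/(1-\epsilon)$. As $\hs_0\ge s_{ij}$, this proves Eq.~\eqref{eq:lemma} for finite $t$.

\emph{Step 4: infinite depth.} The martingale $M_t$ is bounded in $L^2$, so it converges in $L^2$. Its limit $M_\infty$ is the density for complete histories and obeys the same bound. By Cauchy--Schwarz, every initial dipole satisfies
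\[
P(M_\infty>0)\ge\frac1{\E_PM_\infty^2}\ge\gamma\equiv\frac{(1-\epsilon)\,\delta}{1+\delta}.
\]
Given the history up to depth $t$, $M_\infty$ is a combination, with positive coefficients, of $N_t$ independent such limits, one for each dipole. Hence $P(M_\infty=0)\le\E_P(1-\gamma)^{N_t}$, which tends to zero. Positivity at finite $t$ is clear from Eq.~\eqref{eq:M}. \hfill$\square$

\section{Finite $N_c$}\label{app:finite}

At finite $N_c$, the four hard partons have a two-dimensional color space, with orthonormal basis $|1\rangle,|8\rangle$. Assume that the hypotheses differ only in this color state. For a set $A$ of final states, summing conjugate amplitude times amplitude over $A$ gives a positive semidefinite $2\times2$ matrix $E(A)$. Its diagonal entries are the probabilities $P_1(A)$ and $P_8(A)$.

Let $D$ be the set that a tagger calls octet, so that $\alpha=P_1(D)$ and $\beta=P_8(D^c)$. We split $A$ into $A\cap D$ and $A\cap D^c$ and use $|E_{18}|^2\le E_{11}E_{88}$ on each part, as in standard quantum fidelity bounds\,\cite{FC}. This gives
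\[
|E_{18}(A)|\le\sqrt{\alpha P_8(A)}+\sqrt{\beta P_1(A)},
\]
and therefore
\begin{equation}
\alpha+\beta\ \ge\ \frac{|E_{18}(A)|^2}{P_1(A)+P_8(A)} .
\label{eq:quantum}
\end{equation}
This inequality is exact and holds for hadronic final states. One fixed set $A$ constrains every tagger, whatever else that tagger measures.

We evaluate the right-hand side at lowest order in $\alpha_s$. Let $A$ require a soft jet in a depth window $\Delta t$ and in a patch $\Omega$ away from the hard partons. We have $(\T_3+\T_4)|1\rangle=0$, $\langle1|\T_1\cdot\T_3|1\rangle=0$ and $\|\T_1\cdot\T_3|1\rangle\|^2=(N_c^2-1)/(4N_c^2)$. Together with Eq.~\eqref{eq:diag}, these give
\[
|E_{18}(A)|=\Delta t\,\frac{\sqrt{N_c^2-1}}{N_c^2}\,
\Big|\int_\Omega d\mu\;\kappa\,(r_y-r_z)\Big|+O(\alpha_s^2).
\]
The factor $r_y-r_z$ is positive near the $z$ axis, so $\Omega$ can be chosen to make the integral nonzero. Since $P_1(A)$ and $P_8(A)$ are of order $\Delta t$, the floor \eqref{eq:quantum} is nonzero at order $\Delta t/N_c^2$. It vanishes as $N_c\to\infty$, where Eq.~\eqref{eq:main} applies.

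\end{document}
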